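\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Lg}{\mathfrak{L}_G}
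\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Hi}{H^\infty}
\newcommand{\li}{\ell^\infty}

\begin{document}

\title[Universality and linear structure]{Universality of the
noncommutative Toeplitz algebra and the linear structure of algebras
associated with directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the functional calculus for pure row contractions, we show that
the free semigroupoid algebra of every countable directed graph is a
quotient of the algebra of a single vertex graph, with an almost
completely contractive linear section. This leads to an analogue of
Milutin's theorem. Although the algebras determine their graphs, all
graphs with a double cycle yield the same dual operator space $\fL_2$,
and all their quiver algebras yield the same operator space $\A_2$. We
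prove that $\fL_2$ absorbs $\B(\ell^2)$ tensorially, and that it is not
completely isomorphic to a completely complemented subspace of any nest
algebra. Finally, we classify up to complete isomorphism the free
semigroupoid algebras in a class which includes all semisimple ones and
all those with finitely many vertices. Exactly ten infinite dimensional
operator spaces occur.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In \cite{KK2}, Katsoulis and Kribs attached a von Neumann inequality and
a functional calculus to each countable directed graph $G$ without
sinks, with the quiver algebra $\A_G$ and the free semigroupoid algebra
$\Lg$ as models. They compared the inequalities of different graphs, and
found that Popescu's inequality \cite{Po1} for a single vertex is the
weakest in their ordering. The models themselves are rigid: $\A_G$ as a
Banach algebra, and $\Lg$ as a dual algebra, determine $G$
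\cite{KK1,KP1,So}. In this paper we show that a single vertex algebra
nevertheless has all the others as quotients, and we study how much of
$G$ survives when the multiplication is forgotten.

Notation is fixed in $\S 2$. In $\S 3$ we prove that every $\Lg$ is a
weak*-continuous quotient of the noncommutative Toeplitz algebra
$\fL_\infty$, with a linear section of completely bounded norm at most
$1+\varepsilon$. Weak*-continuous quotients of $\fL_n$ were described as
compressions in \cite{AP,DP1}, and representations of graph algebras onto
triangular matrices were constructed in \cite{DK}. Our theorem shows that
the quotients include all graph algebras, with a bound independent of the
graph.

Milutin's theorem \cite{Mi} says that the spaces $C(K)$, for $K$
uncountable, compact and metrizable, are mutually isomorphic. Operator
space versions were obtained by Christensen and Sinclair \cite{CS} for
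injective von Neumann algebras and by Arias \cite{Ar} for free group
algebras. Arias also proved that Popescu's single vertex algebras on two
or more generators are completely isomorphic to one another; this is the
closest earlier result to ours. In $\S 4$ we show that whenever $G$ has a
double cycle, there is a weak*-homeomorphic complete isomorphism of $\Lg$
onto $\fL_2$ which carries $\A_G$ onto $\A_2$. Every other graph algebra
is completely complemented in this one. We also show that $\fL_2$ is
completely isomorphic to $\B(\ell^2)\ot\fL_2$.

It is then natural to ask whether $\fL_2$ is just the operator valued
Hardy algebra $\B(\ell^2)\ot\Hi$ in another guise. In $\S 5$ we prove
that it is not. The obstruction comes from the spaces $R_k\cap C_k$,
which Haagerup and Pisier \cite{HP} used to detect non-injective von
Neumann algebras.

In the final section we combine these results to classify $\Lg$ up to
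complete isomorphism for all graphs of finite depth. This class contains
every graph with finitely many vertices and every graph for which $\Lg$
is semisimple. The classification for graphs of infinite depth without a
double cycle is left open.

\section{Preliminaries}\label{S:prelim}

Let $G$ be a countable directed graph with vertices $\V(G)$ and edges
$\E(G)$. Sinks and sources are allowed. Vertices are regarded as paths of
length zero. Paths are composed from right to left, so $e_1$ is the first
edge of $w=e_k\cdots e_1$. We write $s(w)$, $r(w)$ and $|w|$ for the
source, range and length. A \emph{loop} is a path of positive length with
$s(w)=r(w)$. It is a \emph{first return} loop if it visits $s(w)$ only at
its two ends. As in \cite{KP2}, $G$ has a \emph{double cycle} if there
are two distinct first return loops at some vertex.

The Fock space $\H_G$ has an orthonormal basis $\{\xi_w\}$ indexed by the
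paths. Put $L_v\xi_w=\xi_{vw}$ if $s(v)=r(w)$ and $L_v\xi_w=0$ otherwise,
and write $P_x=L_x$ for a vertex $x$. Note that
\begin{equation}\label{orth}
L_v^*L_w=0\quad\text{unless $w=vp$ or $v=wp$ for some path $p$.}
\end{equation}
Linear combinations of the $L_w$ are called polynomials. Their norm
closure is $\A_G$ and their weak operator closure is $\Lg$. An element
$f\in\Lg$ has Fourier coefficients
$\hat f(w)=\langle f\xi_{s(w)},\xi_w\rangle$ and is the weak* limit of
its Ces\`aro means \cite{KP1}. In particular the polynomials are weak*
dense. For a disjoint union of graphs, $\Lg$ is the $\li$-sum and $\A_G$
is the $c_0$-sum of the algebras of the pieces. For one vertex with
$n\le\infty$ edges we write $\H_n$, $\A_n$ and $\fL_n$, and we denote the
generators by $S_i$. Thus $\fL_1=\Hi$.

A \emph{$G$-row contraction} on $\H$ consists of mutually orthogonal
projections $T_x$ with sum $I$ and operators $T_e=T_{r(e)}T_eT_{s(e)}$
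with $\sum_eT_eT_e^*\le I$. It is \emph{pure} if
$\sum_{|w|=d}\|T_w^*h\|^2\to0$ for all $h\in\H$, where $T_w$ is the
product along $w$. The following functional calculus is known; see
\cite[Theorem 6.2]{KK2} and \cite{MS}. We recall the proof by Popescu's
Poisson kernel \cite{Po2}, which is unaffected by sinks.

\begin{prop}\label{calc}
If $T$ is a pure $G$-row contraction, then $L_w\mapsto T_w$ extends to a
unital, weak*-continuous, completely contractive homomorphism
$\Lg\to\B(\H)$.
\end{prop}

\Prf The operator $D=(I-\sum_eT_eT_e^*)^{1/2}$ commutes with each $T_x$.
Put $Kh=\sum_w\xi_w\otimes DT_w^*h$. The series for $\|Kh\|^2$
telescopes, so $K$ is an isometry by purity. Since
$K^*(L_w\otimes I)=T_wK^*$, the required map is
$f\mapsto K^*(f\otimes I)K$. \bx

We refer to \cite{Pi} for operator spaces. Write $X\cong Y$ if $X$ and
$Y$ are completely isomorphic. Write $X\prec Y$ if there are completely
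bounded maps $u:X\to Y$ and $v:Y\to X$ with $vu=\id$. We call
$\|u\|_\cb\|v\|_\cb$ the \emph{constant} of this factorization. The
symbols $\oplus$ and $\prod$ denote $\li$-sums, and $\li(X)$ is the sum
of countably many copies of $X$. Matrix units are denoted by $E_{ij}$.
The row and column spaces of dimension $m$ are $R_m$ and $C_m$, and
$C=C_\infty$.

Let $X$ be a weak*-closed operator space. Then $C_m\ot X$ is the space of
columns of length $m$ over $X$ whose finite sections are uniformly
bounded. If $\sup_km_k=\infty$, then
\begin{equation}\label{ultra}
\B(\ell^2)\ot X\prec\prod_kM_{m_k}(X)\qquad\text{and}\qquad
C\ot X\prec\prod_kC_{m_k}\ot X
\end{equation}
with constant $1$. Indeed, compress to the finite sections, and return by
a weak* limit along an ultrafilter on which $m_k\to\infty$.

Call $X$ \emph{stable} if $\li(X)\prec X$. We shall use the decomposition
method of Pe{\l}czy\'nski \cite{Pe} in the following form.

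\begin{lem}\label{pel}
If $X$ is stable and $X\prec Y\prec X$, then $Y\cong X$. In particular,
$X\oplus W\cong X$ whenever $W\prec X$.
\end{lem}

\Prf Put $Z=\li(X)$, so that $Z\cong\li(Z)\cong Z\oplus Z$ and
$Z\prec Y\prec Z$. Write $Y\cong Z\oplus Y'$ and $Z\cong Y\oplus Z'$.
Then
\[
Y\cong Z\oplus Z\oplus Y'\cong Z\oplus Y,\qquad
Z\cong\li(Y)\oplus\li(Z')\cong Y\oplus Z.
\]
Hence $Y\cong Z$, and the case $Y=X$ gives $X\cong Z$. \bx

\section{A Universal Quotient Theorem}\label{S:quot}

We shall use one generator of $\fL_N$ to place the vertices of $G$ at
widely separated points of the disc. The vertices are then recovered by
the following peak functions.

\begin{lem}\label{peak}
For each $\eta>0$ there are points $z_j\to1$ in the open unit disc and
polynomials $h_j$ such that $h_j(z_j)=1$, $h_j(1)=0$, and
$\sum_j|h_j|^2\le1+\eta$ on the closed disc.
\end{lem}

\Prf Fix $0<\theta<1$ and put $\zeta_j=e^{i/j}$. Choose pairwise disjoint
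relatively open neighbourhoods $U_j$ of $\zeta_j$ in the closed disc,
with diameters tending to zero, such that
$|1-z|\le(1+\theta)|1-\zeta_j|$ on $U_j$. Let
\[
g_j(z)=\frac{1-z}{1-\zeta_j}\Big(\frac{1+\ol{\zeta_j}z}{2}\Big)^{n_j},
\]
where $n_j$ is so large that $|g_j|\le\theta2^{-j}$ off $U_j$. Since
$g_j(\zeta_j)=1$, there is $z_j\in U_j$ with $|z_j|<1$ and
$|g_j(z_j)|\ge1-\theta$. For $h_j=g_j/g_j(z_j)$ we have
\[
\sum_j|h_j|^2\le\frac{(1+\theta)^2+\theta^2}{(1-\theta)^2},
\]
which is at most $1+\eta$ when $\theta$ is small. \bx

\begin{thm}\label{quot}
Let $G$ be a countable directed graph, let $|\E(G)|+1\le N\le\infty$, and
let $\varepsilon>0$. There are a unital completely contractive
homomorphism $\pi:\fL_N\to\Lg$ and a linear map $\sigma:\Lg\to\fL_N$,
both weak*-continuous, such that
\[
\pi\sigma=\id\qquad\text{and}\qquad\|\sigma\|_\cb\le1+\varepsilon.
\]
Moreover, $\pi(\A_N)=\A_G+\bbC I$ and $\sigma(\A_G)\subseteq\A_N$.
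\end{thm}

\Prf Choose $0<\eta<1$ with $(1+\eta)/(1-\eta)\le1+\varepsilon$. After
enumerating the vertices, Lemma~\ref{peak} gives a point $z_x$ and a
polynomial $h_x$ for each $x\in\V(G)$. Put $d_x=(1-|z_x|^2)^{1/2}$. Label
the generators of $\fL_N$ as $S_0$ and $S_e$, $e\in\E(G)$. Any remaining
generators will be sent to zero.

We first construct $\pi$. On $\H_G$ let
\[
T_0=\sum_xz_xP_x,\qquad T_e=d_{r(e)}L_e.
\]
Then
\[
T_0T_0^*+\sum_eT_eT_e^*
=\sum_x\Big(|z_x|^2P_x+d_x^2\sum_{r(e)=x}L_eL_e^*\Big)\le I.
\]
To see that this row contraction is pure, fix a path $w$ and let $\rho<1$
be the maximum of $|z_x|$ over the vertices of $w$. A word $\alpha$ in
the letters $\{0\}\cup\E(G)$ with $T_\alpha^*\xi_w\ne0$ has at most $|w|$
non-zero letters, and it is determined by its length and their positions.
Hence, for $d\ge|w|$,
\[
\sum_{|\alpha|=d}\|T_\alpha^*\xi_w\|^2
\le\sum_{j=0}^{|w|}\binom dj\rho^{2(d-j)}\longrightarrow0.
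\]
The operators $\sum_{|\alpha|=d}T_\alpha T_\alpha^*$ are positive
contractions, so purity follows. Proposition~\ref{calc} gives
$\pi:\fL_N\to\Lg$ with $\pi(S_0)=T_0$ and $\pi(S_e)=T_e$. Since
$z_x\to1$, we have $T_0-I\in\A_G$. Thus $\pi(\A_N)\subseteq\A_G+\bbC I$.

Next we lift the edges. Define
\[
V_e=d_{r(e)}\big(I-\ol{z_{r(e)}}S_0\big)^{-1}S_e
=d_{r(e)}\sum_{j\ge0}\ol{z_{r(e)}}^{\,j}S_0^jS_e\in\A_N.
\]
The isometries $S_0^jS_e$, for $j\ge0$ and $e\in\E(G)$, have mutually
orthogonal ranges. Therefore the $V_e$ are isometries with mutually
orthogonal ranges. As $T_0L_e=z_{r(e)}L_e$, we have
\begin{equation}\label{lift}
\pi(V_e)=\frac{d_{r(e)}^2}{1-|z_{r(e)}|^2}\,L_e=L_e.
\end{equation}
Let $V_w$ be the product along $w$, with $V_x=I$ for a vertex $x$. The
range of $V_w$ lies in the closed span of the words of length at least
$|w|$. Hence the operators $E_{xx}\otimes I$ and
$E_{r(e)s(e)}\otimes V_e$ form a pure $G$-row contraction on
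$\ell^2(\V(G))\otimes\H_N$. Let $\Theta$ be its functional calculus, so
that
\[
\Theta(L_w)=E_{r(w)s(w)}\otimes V_w.
\]

Let $a$ be the column and $b$ the row with entries $h_x(S_0)$,
$x\in\V(G)$. Since $S_0$ is a unilateral shift, both have norm at most
$(1+\eta)^{1/2}$. The map $\sigma_0(f)=b\,\Theta(f)\,a$ is
weak*-continuous, satisfies $\|\sigma_0\|_\cb\le1+\eta$, and
\[
\sigma_0(L_w)=h_{r(w)}(S_0)\,V_w\,h_{s(w)}(S_0)\in\A_N.
\]
It therefore maps $\A_G$ into $\A_N$ and $\Lg$ into $\fL_N$.

Now $\pi(h_x(S_0))=\sum_yh_x(z_y)P_y$ and $h_x(z_x)=1$. By (\ref{lift}),
$\pi\sigma_0(L_w)=L_w$ whenever $|w|\ge1$, while
$\pi\sigma_0(P_x)=\sum_yh_x(z_y)^2P_y$. Define
\[
\Delta(f)=\sum_y\Big(\sum_{x\ne y}h_x(z_y)^2\hat f(x)\Big)P_y.
\]
For each $y$ we have $\sum_{x\ne y}|h_x(z_y)|^2\le\eta$. So $\Delta$ is
weak*-continuous, and $\|\Delta\|_\cb\le\eta$ because its range lies in a
commutative $\mathrm C^*$-algebra. It leaves $\A_G$ invariant, since
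$h_x(z_y)\to h_x(1)=0$ as $y\to\infty$. Finally,
$\pi\sigma_0=\id+\Delta$ on polynomials, and hence on $\Lg$. The Neumann
series shows that $\sigma=\sigma_0(\id+\Delta)^{-1}$ has all the required
properties. It also follows that $\pi(\A_N)\supseteq\A_G$. \bx

\begin{cor}
The map $\rho\mapsto\rho\pi$ identifies the bounded representations of
$\Lg$ with the bounded representations of $\fL_N$ that vanish on
$\ker\pi$. It preserves ranges, intertwining operators and weak*
continuity, and
\[
\|\rho\pi\|_\cb\le\|\rho\|_\cb\le(1+\varepsilon)\|\rho\pi\|_\cb.
\]
\end{cor}

\Prf The map $\pi$ is onto, and $\rho=(\rho\pi)\sigma$. \bx

\begin{rem}
The comparison in \cite[Corollary 5.3]{KK2} amounts to the homomorphism
$S_e\mapsto L_e$. This is not onto when $G$ has more than one vertex, and
in general it gives a strictly weaker von Neumann inequality. With one
more variable, Theorem~\ref{quot} recovers the norm of $\Lg$ as a
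quotient norm, up to a factor $1+\varepsilon$. The formula for $V_e$ is
modelled on the M\"obius automorphisms of $\fL_n$ \cite{DP2}, and the
$h_x$ play the part of P.~Beurling's interpolating functions.
\end{rem}

\section{An Analogue of Milutin's Theorem}\label{S:mil}

We consider pairs $(X,X_0)$, where $X$ is a weak*-closed operator space
and $X_0$ is a norm closed subspace. A \emph{morphism} of pairs is a
weak*-continuous completely bounded map which respects the subspaces. We
write $(X,X_0)\prec(Y,Y_0)$ if the identity of the first pair factors
through the second by morphisms.

\begin{lem}\label{code}
Let $c_1,c_2,\dots$ be $n\le\infty$ distinct loops at a vertex $x$ of
$G$. Suppose that no $c_i$ has the form $c_jp$ or $pc_j$ with $j\ne i$.
Then $(\fL_n,\A_n)\prec(\Lg,\A_G)$ with constant $1$.
\end{lem}

\Prf By (\ref{orth}), the $L_{c_i}$ are isometries on $P_x\H_G$ with
orthogonal ranges, and they form a pure row contraction. Their functional
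calculus is a morphism $u$ with $u(S_\alpha)=L_{c_\alpha}$. Here
$c_\alpha$ is the product corresponding to the word $\alpha$, and
$c_\emptyset=x$.

If $pc_\beta=c_\gamma$, then cancelling loops from the right shows that
$\gamma=\alpha\beta$ and $p=c_\alpha$ for some $\alpha$. In particular,
distinct words give distinct paths, so $W\xi_\alpha=\xi_{c_\alpha}$
defines an isometry $W:\H_n\to\H_G$. It also follows that $W^*L_pW$
equals $S_\alpha$ if $p=c_\alpha$, and equals $0$ if $p$ is not of this
form. Thus $v(f)=W^*fW$ is a morphism with $vu=\id$. \bx

The lemma applies to any two distinct first return loops. It also applies
to the loops $fe^jf$, $j\ge1$, in the graph with one vertex and two edges
$e,f$. Hence
\begin{equation}\label{two}
(\fL_n,\A_n)\prec(\fL_2,\A_2)\quad\text{with constant $1$, for
$1\le n\le\infty$.}
\end{equation}

\begin{thm}\label{milutin}
Let $G$ be a countable directed graph.
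\begin{itemize}
\item[(i)] $(\Lg,\A_G)\prec(\fL_2,\A_2)$.
\item[(ii)] If $G$ has a double cycle, then there is a complete
isomorphism of $\Lg$ onto $\fL_2$ which is a weak* homeomorphism and maps
$\A_G$ onto $\A_2$.
\end{itemize}
\end{thm}

\Prf (i) Form $G'$ by adding one isolated vertex for each vertex of $G$.
Then $\fL_{G'}=\Lg\oplus\li(\V(G))$ and
$\A_{G'}=\A_G\oplus c_0(\V(G))$. The map
\[
\kappa(f\oplus t)=f-\sum_xt_xP_x
\]
is weak*-continuous and completely bounded. It annihilates the identity,
so it maps $\A_{G'}+\bbC I$ into $\A_G$. Apply Theorem~\ref{quot} to $G'$
with $N=\infty$. Then $f\mapsto\sigma(f\oplus0)$ and $\kappa\pi$ are
morphisms which factor the identity of $(\Lg,\A_G)$ through
$(\fL_\infty,\A_\infty)$. Now use (\ref{two}).

(ii) Write $\li(X,X_0)=(\li(X),c_0(X_0))$. The pair
$Z=\li(\fL_2,\A_2)$ belongs to a countable graph. So (i) and
Lemma~\ref{code} give
\[
Z\prec(\fL_2,\A_2)\prec(\Lg,\A_G)\prec(\fL_2,\A_2)\prec Z.
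\]
The proof of Lemma~\ref{pel} applies without change to pairs. Indeed,
$\li(\cdot)$ takes morphisms to morphisms. Also, if $u:X\to Y$ and
$v:Y\to X$ are morphisms with $vu=\id$, then $y\mapsto(vy,\,y-uvy)$ is an
isomorphism of pairs from $(Y,Y_0)$ onto
$(X,X_0)\oplus(\ker v,\,Y_0\cap\ker v)$. Thus $(\Lg,\A_G)$ and
$(\fL_2,\A_2)$ are both isomorphic to $Z$. \bx

Since no bound on the number of vertices is needed, we can use long
cycles to produce matrix coefficients. Let $G_{k,n}$ be the graph
obtained from a cycle of length $k$ by replacing one edge with $n$
parallel edges.

\begin{lem}\label{matrix}
$M_k(\fL_n)\prec\fL_{G_{k,n}}$ with constant at most $2$.
\end{lem}

\Prf Take vertices $0,\dots,k-1$, one edge from $i-1$ to $i$ for
$1\le i<k$, and edges $e_1,\dots,e_n$ from $k-1$ to $0$. The subspaces
$\K_x=\ol{\operatorname{span}}\{\xi_w:s(w)=x\}$ reduce the algebra. If
$p$ is a path from $0$ to $x$, then $\xi_w\mapsto\xi_{wp}$ is an
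intertwining isometry of $\K_x$ into $\K_0$. Hence restriction to $\K_0$
is completely isometric.

A path with source $0$ is determined by its range and by the word formed
by the $e_j$ it contains. This identifies $\K_0$ with
$\bbC^k\otimes\H_n$, and the edge operators become $E_{i,i-1}\otimes I$
and $E_{0,k-1}\otimes S_j$. So $\fL_{G_{k,n}}$ is identified with a
weak*-closed subalgebra of $M_k(\fL_n)$ which contains every
$E_{il}\otimes S_\alpha$ with $\alpha$ non-empty. The required maps are
\[
F\longmapsto(I\otimes S_1)F\qquad\text{and}\qquad
F\longmapsto(I\otimes S_1^*)(F-F(0)),
\]
where $F(0)$ is the constant term. \bx

\begin{thm}\label{absorb}
$\B(\ell^2)\ot\fL_2\cong\fL_2$.
\end{thm}

\Prf By (\ref{ultra}), Lemma~\ref{matrix}, and Theorem~\ref{milutin}(i)
applied to the disjoint union of the $G_{k,2}$,
\[
\B(\ell^2)\ot\fL_2\prec\prod_kM_k(\fL_2)\prec\prod_k\fL_{G_{k,2}}
\prec\fL_2\prec\B(\ell^2)\ot\fL_2.
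\]
Since $\fL_2$ is stable by Theorem~\ref{milutin}(i), Lemma~\ref{pel}
applies. \bx

\begin{rem}
We do not claim weak* continuity in Theorem~\ref{absorb}. The theorem
shows that $\fL_2$ contains a complemented copy of $\B(\ell^2)$, so it
fails the approximation property by Szankowski's theorem \cite{Sz}. That
last conclusion also follows from the recent preprint \cite{LS} on $\Hi$.
\end{rem}

\section{Comparison with Nest Algebras}\label{S:nest}

Let $R_k\cap C_k$ be the span of the vectors
$\delta_j=E_{1j}\oplus E_{j1}$, $1\le j\le k$, in $R_k\oplus C_k$. For a
$k$-tuple of operators $A=(A_j)$ put
\[
\|A\|_c=\Big\|\sum_jA_j^*A_j\Big\|^{1/2},\qquad
\|A\|_r=\Big\|\sum_jA_jA_j^*\Big\|^{1/2}.
\]
Then $\|\sum_jA_j\otimes\delta_j\|=\max\{\|A\|_r,\|A\|_c\}$.

\begin{prop}\label{rc}
For every $k$, $R_k\cap C_k\prec\fL_2$ with constant at most $2$.
\end{prop}

\Prf By (\ref{two}) we may work in $\fL_k$. Put
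$u(\delta_j)=W_j=S_1S_2\cdots S_j$. Let $Q_j=S_{j+1}S_{j+1}^*$ for $j<k$,
and let $Q_k=0$. The projections $Q_j$ are mutually orthogonal, so
\[
\Big\|\sum_jA_j\otimes W_jQ_j\Big\|\le\|A\|_r.
\]
For $j<l$ we have $(I-Q_j)W_j^*W_l=(I-Q_j)S_{j+1}\cdots S_l=0$. Thus the
operators $W_j(I-Q_j)$ have orthogonal ranges, and
\[
\Big\|\sum_jA_j\otimes W_j(I-Q_j)\Big\|\le\|A\|_c.
\]
Hence $\|u\|_\cb\le2$. Now let $v(f)=\sum_j\hat f(12\cdots j)\,\delta_j$.
We have
\[
\hat f(12\cdots j)=\langle f\xi_\emptyset,\xi_{1\cdots j}\rangle
=\langle f\xi_{(j+1)\cdots k},\xi_{1\cdots k}\rangle.
\]
So these numbers lie both in one column and in one row of the matrix of
$f$. Therefore $v$ is completely contractive, and clearly $vu=\id$. \bx

We shall show that nest algebras behave differently, because a
decomposition into a row and a column can be made triangular. The proof
combines Cholesky factorization with the splitting of free group words by
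first and last letters, which is taken from \cite{HP}. The use of
factorization to obtain such decompositions goes back to \cite{LPP}.

\begin{lem}\label{split}
Let $\T\subseteq\B(\H)$ be a nest algebra. Let $A$ and $B$ be $k$-tuples
in $\B(\H)$ with $\|A\|_c\le1$ and $\|B\|_r\le1$, and suppose that
$F=A+B$ belongs to $\T^k$. Then $F=A'+B'$ for some $A',B'\in\T^k$ with
$\|A'\|_c\le3$ and $\|B'\|_r\le3$.
\end{lem}

\Prf Assume first that $\T$ is an algebra of block upper triangular
$n\times n$ matrices. Use the pairing
$\langle A,\mu\rangle=\sum_j\tr(A_j\mu_j)$. The norms dual to
$\|\cdot\|_c$ and $\|\cdot\|_r$ are
\[
\|\mu\|_{c*}=\tr\Big(\sum_j\mu_j\mu_j^*\Big)^{1/2},\qquad
\|\nu\|_{r*}=\tr\Big(\sum_j\nu_j^*\nu_j\Big)^{1/2}.
\]
The annihilator of $\T^k$ is $\T_0^k$, where $\T_0$ is the ideal of
strictly block upper triangular matrices.

Let $\phi$ be a linear functional on $\T^k$, with norms $s$ and $t$
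relative to $\|\cdot\|_c$ and $\|\cdot\|_r$. By the separation theorem it
suffices to prove that $|\phi(F)|\le3(s+t)$. Represent $\phi$ by tuples
$\mu$ and $\nu$ with $\|\mu\|_{c*}=s$ and $\|\nu\|_{r*}=t$. Then
$h=\mu-\nu\in\T_0^k$.

Let $\M$ be the von Neumann algebra of the left regular representation
$\lambda$ of the free group on $g_1,\dots,g_k$, and let $\tau$ be its
trace. Give $\M\otimes M_n$ the trace $\tau\otimes\tr$, and put
$H=\sum_j\lambda(g_j)\otimes h_j$. The Schwarz inequality for
$\tau\otimes\id$ gives
\[
\Big\|\sum_j\lambda(g_j)\otimes\mu_j\Big\|_1\le\|\mu\|_{c*},\qquad
\Big\|\sum_j\lambda(g_j)\otimes\nu_j\Big\|_1\le\|\nu\|_{r*}.
\]
So $\|H\|_1\le s+t$. Given $\varepsilon>0$, Cholesky factorization gives
$|H|+\varepsilon=Y^*Y$, where $Y$ and $Y^{-1}$ are upper triangular
matrices over $\M$. Put $X=HY^{-1}$. Then
\[
\|Y\|_2^2=\|H\|_1+n\varepsilon,\qquad
\|X\|_2^2=(\tau\otimes\tr)\big(|H|^2(|H|+\varepsilon)^{-1}\big)
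\le\|H\|_1.
\]
The Fourier coefficients $X(a)$ lie in $\T_0$, and the coefficients
$Y(b)$ lie in $\T$. Since $H=XY$,
\[
h_j=\sum_aX(a)\,Y(a^{-1}g_j).
\]
Let $x_j$ be the part of this absolutely convergent sum in which the
reduced word $a$ begins with the letter $g_j$, and let $y_j$ be the
remaining part. Both lie in $\T_0$.

In the sums $x_j$, each $a$ occurs for at most one $j$. The
Cauchy--Schwarz inequality therefore gives
\[
|\langle B,x\rangle|\le\|X\|_2
\Big(\sum_b\sum_j\|Y(b)B_j\|_2^2\Big)^{1/2}\le\|X\|_2\|Y\|_2.
\]
In the sum $y_j$, the reduced word $b=a^{-1}g_j$ ends with $g_j$. So each
$b$ occurs for at most one $j$, and
\[
|\langle A,y\rangle|\le
\Big(\sum_a\sum_j\|A_jX(a)\|_2^2\Big)^{1/2}\|Y\|_2\le\|X\|_2\|Y\|_2.
\]
Now $\mu-y=\nu+x$, and this tuple also represents $\phi$. Hence
\[
|\phi(F)|=|\langle A,\mu-y\rangle+\langle B,\nu+x\rangle|
\le s+t+2(s+t+n\varepsilon).
\]
Letting $\varepsilon\to0$ completes the finite dimensional case.

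For a general nest, fix a finite subnest and compress by the finite rank
projections which commute with it. Apply the case just proved and take a
weak* cluster point. This gives the decomposition in the algebra of the
finite subnest. A further cluster point, as the finite subnests increase,
lies in $\T$. \bx

\begin{thm}\label{nest}
The space $\fL_2$ is not completely isomorphic to a completely
complemented subspace of any nest algebra, or of $\B(\ell^2)\ot\Hi$.
\end{thm}

\Prf Let $\T\subseteq\B(\H)$ be a nest algebra. Suppose that
$u:R_k\cap C_k\to\T$ and $v:\T\to R_k\cap C_k$ satisfy $vu=\id$, and
normalize so that $\|u\|_\cb=1$. By the Arveson--Wittstock theorem, $u$
extends to a complete contraction $\tilde u:R_k\oplus C_k\to\B(\H)$. The
tuples
\[
A_j=\tilde u(E_{1j}\oplus0),\qquad B_j=\tilde u(0\oplus E_{j1})
\]
satisfy $\|A\|_c\le1$ and $\|B\|_r\le1$. Lemma~\ref{split} gives
$u(\delta_j)=A_j'+B_j'$ with $A_j',B_j'\in\T$.

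A column of vectors $x_j$ in $C_k$ has norm $(\sum_j\|x_j\|^2)^{1/2}$,
and so does a row of vectors in $R_k$. Consequently
\[
\sqrt k\le\Big(\sum_j\|v(A_j')\|^2\Big)^{1/2}
+\Big(\sum_j\|v(B_j')\|^2\Big)^{1/2}\le6\|v\|_\cb.
\]
Together with Proposition~\ref{rc}, this rules out $\fL_2\prec\T$.

Finally, $\B(\ell^2)\ot\Hi$ consists of the block lower triangular
operators on $\ell^2(\bbZ)\otimes\ell^2$ which commute with the bilateral
shift. Averaging with an invariant mean on $\bbZ$ shows that it is
completely complemented in this nest algebra. \bx

\section{Classification for Graphs of Finite Depth}\label{S:class}

The \emph{components} of $G$ are the classes of mutually reachable
vertices, each with the edges between its own vertices.

\begin{defn}
An edge is \emph{transitional} if its ends lie in different components.
The \emph{depth} of $G$ is the supremum of the number of transitional
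edges in a path.
\end{defn}

Graphs with finitely many vertices have finite depth. By \cite{KP1},
$\Lg$ is semisimple precisely when $G$ has depth zero.

We need two classical facts. The first is Wojtaszczyk's theorem
\cite{Wo} that $\Hi$ is isomorphic to $\li(\Hi)$. The second is that
$\Hi$ is not complemented in $L^\infty(\bbT)$ \cite[Chapter 9]{Ho}.
Recall that a subspace of a commutative $\mathrm C^*$-algebra is called
\emph{minimal}. Bounded maps into a minimal space are completely bounded,
and a row and a column with the same entries in such a space have the
same norm. In particular $\Hi$ is stable, and hence so is $C\ot\Hi$. The
spaces $\li(C)$ and $\B(\ell^2)\ot\Hi$ are clearly stable.

\begin{thm}\label{class}
Let $G$ be a countable directed graph of finite depth, with $\Lg$
infinite dimensional. Then $\Lg$ is completely isomorphic to exactly one
of the following ten spaces:
\begin{gather*}
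\li,\qquad C,\qquad\li\oplus C,\qquad\li(C),\\
\Hi,\qquad\Hi\oplus C,\qquad\Hi\oplus\li(C),\qquad C\ot\Hi,\\
\B(\ell^2)\ot\Hi,\qquad\fL_2.
\end{gather*}
All ten occur. The last occurs if and only if $G$ has a double cycle.
\end{thm}

\Prf By Theorem~\ref{milutin} we may assume that $G$ has no double cycle.
We shall show that $\Lg$ is then one of the first nine spaces. If a
vertex emitted two edges within its component, each would begin a first
return loop there. So every component is either a cycle or a single
vertex without edges. We call the latter \emph{trivial}.

\smallskip\noindent\emph{Step 1: separating the components.}
For a component $\Gamma$ put $P_\Gamma=\sum_{x\in\Gamma}P_x$ and
$X_\Gamma=\Lg P_\Gamma$. We claim that $f\mapsto(fP_\Gamma)$ gives
\begin{equation}\label{prod}
\Lg\cong\prod_\Gamma X_\Gamma.
\end{equation}
This map is an injective complete contraction. Let $D$ be the depth, and
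let $n(w)$ be the number of transitional edges in $w$. Averaging over
conjugation by the unitaries $\xi_w\mapsto t^{n(w)}\xi_w$, $t\in\bbT$,
gives weak*-continuous completely contractive projections
$\Phi_0,\dots,\Phi_D$ on $\Lg$. Here $\Phi_j$ retains the $L_w$ with
$n(w)=j$, and $\sum_j\Phi_j=\id$.

If $n(v)=n(w)$ and $w=vp$, then $s(v)$ and $s(w)$ lie in the same
component. Let $f_\Gamma\in X_\Gamma$ be a bounded family. By
(\ref{orth}), for fixed $j$ the operators $\Phi_j(f_\Gamma)$ have
mutually orthogonal ranges, as well as mutually orthogonal initial
spaces. Hence $\sum_\Gamma f_\Gamma$ converges strongly and has norm at
most $(D+1)\sup_\Gamma\|f_\Gamma\|$. The same estimate holds for
matrices, which proves (\ref{prod}).

\smallskip\noindent\emph{Step 2: the spaces $X_\Gamma$.}
The edges of $\Gamma$ form a pure $\Gamma$-row contraction on
$P_\Gamma\H_G$. Its functional calculus identifies $\fL_\Gamma$ with
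$P_\Gamma\Lg P_\Gamma$ completely isometrically, the inverse being
compression to $\H_\Gamma$. In particular $\fL_\Gamma\prec X_\Gamma$ with
constant $1$.

Let $\W_\Gamma$ consist of the vertices of $\Gamma$ together with the
paths which start in $\Gamma$ and whose first edge is transitional. Put
$m(\Gamma)=|\W_\Gamma|$. Each path with source in $\Gamma$ factors
uniquely as $vu$, with $v\in\W_\Gamma$ and $u$ a path in $\Gamma$. By
(\ref{orth}) the $L_v$, $v\in\W_\Gamma$, have orthogonal ranges. Thus
$(g_v)\mapsto\sum_vL_vg_v$ is a complete isometry of
\begin{equation}\label{col}
\big\{(g_v)\in C_{m(\Gamma)}\ot\fL_\Gamma:\ g_v=P_{s(v)}g_v
\text{ for all }v\big\}
\end{equation}
onto $X_\Gamma$. If $\Gamma$ is trivial, this says that
$X_\Gamma=C_{m(\Gamma)}$.

Suppose that $\Gamma$ is a cycle of length $k$, with vertices numbered
cyclically. The unitary $\xi_w\mapsto\delta_{r(w)}\otimes z^{|w|}$
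identifies $\H_\Gamma$ with $\bbC^k\otimes H^2$. It identifies
$\fL_\Gamma$ with the matrices in $M_k(\Hi)$ whose $(i,l)$ entry involves
only powers of $z$ congruent to $i-l$ modulo $k$. This is the fixed space
of a completely isometric action of $\bbZ_k$. Hence (\ref{col}) gives
$X_\Gamma\prec\B(\ell^2)\ot\Hi$ with constant $1$, as is also true for
trivial $\Gamma$. Moreover, each $g_v$ in (\ref{col}) is a row of $k$
functions, one for each residue class. Adding these functions gives
$X_\Gamma\cong C_{m(\Gamma)}\ot\Hi$, and both this map and its inverse
have completely bounded norm at most $\sqrt k$.

\smallskip\noindent\emph{Step 3: identifying $\Lg$.}
If the lengths of the cycles are unbounded, then (\ref{ultra}),
Lemma~\ref{matrix} with $n=1$, and the two preceding steps give
\[
\B(\ell^2)\ot\Hi\prec\prod_\Gamma\fL_\Gamma\prec\Lg
\prec\li\big(\B(\ell^2)\ot\Hi\big).
\]
So $\Lg\cong\B(\ell^2)\ot\Hi$ by Lemma~\ref{pel}.

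If the lengths are bounded, then $\Lg\cong Y_0\oplus Y_1$, where
\[
Y_0=\prod_{\Gamma\text{ trivial}}C_{m(\Gamma)},\qquad
Y_1=\prod_{\Gamma\text{ a cycle}}C_{m(\Gamma)}\ot\Hi.
\]
Suppose that for every finite $m$ there are infinitely many trivial
components with $m(\Gamma)\ge m$. Divide the trivial components into
infinitely many families, each with $\sup m(\Gamma)=\infty$. Then
(\ref{ultra}) gives $\li(C)\prec Y_0\prec\li(C)$, so $Y_0\cong\li(C)$.
Otherwise all but finitely many of these numbers have a common finite
bound. In that case $Y_0$ is finite dimensional or is completely
isomorphic to $\li$, $C$ or $\li\oplus C$.

Similarly, by (\ref{ultra}) and Lemma~\ref{pel}, a non-zero $Y_1$ is
completely isomorphic to $\Hi$ if $\sup m(\Gamma)<\infty$ over the
cycles, and to $C\ot\Hi$ otherwise. By Lemma~\ref{pel} again, $\Hi$
absorbs $\li$ and all finite dimensional spaces, while $C\ot\Hi$ absorbs
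every possible $Y_0$. Thus $\Lg$ is one of the first eight spaces.

\smallskip\noindent\emph{Step 4: the ten spaces are distinct.}
The first eight embed completely isometrically in $\li(C)$. There the
norm of a row is at most the norm of the column with the same entries.
No such inequality holds in $\B(\ell^2)$, even up to a constant. This
separates the last two spaces from the rest, and Theorem~\ref{nest}
separates them from each other.

The first four spaces are injective. Each of the next four has $\Hi$ as a
completely complemented subspace, and so is not completely isomorphic to
an injective space. Comparing rows with columns shows that $C$ does not
embed completely isomorphically in a minimal space. This singles out
$\li$ and $\Hi$, and $C$ is the only separable space on the list.

Next, $\li(C)$ does not embed completely isomorphically in $Y\oplus C$
when $Y$ is minimal. For suppose that $u=(u_1,u_2)$ is such an embedding.
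If the $x_j$ are unit vectors in distinct summands of $\li(C)$, then
averaging over signs gives $\sum_j\|u_2x_j\|^2\le\|u_2\|^2$. So the norm
of $u_2$ on the $j$th summand tends to zero. This norm equals the
completely bounded norm, as it does for every operator on $C$. Hence
$u_1$ is a complete embedding on some summand, which is impossible. This
separates $\li\oplus C$ from $\li(C)$. It also separates $\Hi\oplus C$
from $\Hi\oplus\li(C)$ and $C\ot\Hi$, both of which contain $\li(C)$.

It remains to rule out $C\ot\Hi\cong\Hi\oplus\li(C)$. If this held, the
identity of $C\ot\Hi$ would be a sum $\alpha+\beta$, where $\alpha$
factors through a minimal space with some constant $K$, and $\beta$
factors through $\li(C)$. Let $\iota_j:\Hi\to C\ot\Hi$ and
$p_j:C\ot\Hi\to\Hi$ be the coordinate maps. For $\|f\|\le1$ the row
$(\iota_1f,\dots,\iota_mf)$ has norm at most one. Therefore the column
with entries $\alpha\iota_jf$ has norm at most $K$, and so
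$\sum_{j\le m}|p_j\alpha\iota_jf|^2\le K^2$ on the disc. It follows that
\[
\Big\|\id-\frac1m\sum_{j\le m}p_j\beta\iota_j\Big\|
=\Big\|\frac1m\sum_{j\le m}p_j\alpha\iota_j\Big\|\le\frac K{\sqrt m}.
\]
For $m>K^2$ we obtain an invertible operator on $\Hi$ which factors
through an injective operator space. Then $\Hi$ is complemented in
$L^\infty(\bbT)$, a contradiction.

\smallskip\noindent\emph{Step 5: all ten occur.}
Infinitely many isolated vertices give $\li$. Two vertices with
infinitely many edges from one to the other give $C$. One loop edge gives
$\Hi$, and two loop edges at different vertices, joined by an edge, give
$C\ot\Hi$. Disjoint unions of these graphs give the rest of the first
eight spaces. The disjoint union of cycles of all lengths gives the
ninth, and two loop edges at one vertex give the tenth. \bx

Step 3 reads off the isomorphism type from the graph. We record two
special cases.

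\begin{cor}
Suppose that $\Lg$ is infinite dimensional.
\begin{itemize}
\item[(i)] If $\Lg$ is semisimple, then it is completely isomorphic to
exactly one of $\li$, $\Hi$, $\B(\ell^2)\ot\Hi$ and $\fL_2$.
\item[(ii)] If $G$ is finite, then $\Lg$ is completely isomorphic to
exactly one of $\Hi$, $\Hi\oplus C$, $C\ot\Hi$ and $\fL_2$.
\end{itemize}
\end{cor}

\Prf In case (i), $m(\Gamma)$ is the number of vertices of $\Gamma$. In
case (ii) there are finitely many components, and $G$ contains a loop.
Now apply Theorem~\ref{milutin} if $G$ has a double cycle, and Step 3
above if it does not. \bx

\begin{rem}
Theorems \ref{quot} and \ref{milutin} hold for all countable graphs, but
we have not determined which spaces arise from graphs of infinite depth
without a double cycle. Trees are the first case to consider. Nor have we
decided whether $\fL_2$ and $\B(\ell^2)\ot\Hi$ are isomorphic merely as
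Banach spaces.
\end{rem}

\end{document}
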